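\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\CWR}{\mathsf{CWR}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}
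\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Bootstrapping by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bootstrapping Theorem of Li--L\"oh--Moraschini--Sauer--Uschold, in full generality, by dimension shifting. As complements, we examine its application to the algebraic cheap rebuilding properties, where the top degree needs an adjustment, and we extend the vanishing of torsion homology growth to actions with arbitrary infinite amenable stabilisers.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{The Bootstrapping Theorem.}
A group that acts on a highly connected complex often inherits homological properties from the cell stabilisers. The model is Brown's criterion for type~$\FP_n$~\cite[Proposition~1.1]{Brown87}. Li, L\"oh, Moraschini, Sauer, and Uschold~\cite{LLMSU} found axioms that guarantee this behaviour. Their \emph{bootstrappable properties} (Definition~\ref{defn:boot}) include $\ell^2$-acyclicity, $\ell^2$-invisibility, and vanishing of homology growth over a field. Their main result is the following~\cite[Theorem~1.1]{LLMSU}.

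\begin{thm}[Theorem~\ref{thm:boot}]
\label{thm:boot intro}
Suppose that $\sfB_*$ is a bootstrappable property of groups, that $n\in\N$, and that a group~$\Gamma$ has a $\Gamma$-CW-complex~$\Omega$ with these properties:
\begin{enumerate}
\item it is $(n-1)$-acyclic;
\item its $n$-skeleton is cocompact;
\item for $j\le n$, the stabilisers of its $j$-cells belong to~$\sfB_{n-j}$.
\end{enumerate}
Then $\Gamma$ belongs to~$\sfB_n$.
\end{thm}

The original proof constructs a projective replacement of the whole cellular chain complex. This involves lifting maps up to homotopy through weak equivalences, the maps of cones induced by homotopy commutative squares, a colimit, a truncation, and a separate argument for the degrees above~$n$~\cite[Lemma~2.2, Propositions~2.4 and~3.3, Theorem~3.6]{LLMSU}.

None of these steps is needed if one regards~$\sfB_n$ as a property of \emph{modules}. The cone axiom then says that the quotient of a module of type~$\sfB_n$ by a submodule of type~$\sfB_{n-1}$ is of type~$\sfB_n$, and the theorem follows by induction on~$n$. The complete proof consists of Lemma~\ref{lem:resolution}, Lemma~\ref{lem:shift}, and the proof of Theorem~\ref{thm:boot}, each a few lines long.

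For type~$\FP_n$, this kind of dimension shifting is classical~\cite[Proposition~1.4]{Bieri}. Li--S\'anchez Salda\~na~\cite{LS} apply it to cellular chain complexes to obtain finiteness properties of vertex stabilisers. Our observation is that the axioms alone suffice to carry it out.

\medskip
\noindent
\textbf{Torsion homology growth.}
The remainder of the paper concerns the applications in~\cite{LLMSU} and plays no role in the proof of Theorem~\ref{thm:boot intro}. A \emph{residual chain} in~$\Gamma$ is a descending sequence~$(\Lambda_i)_{i\in\N}$ of normal subgroups of finite index with trivial intersection; we call~$\Gamma$ \emph{residually finite} if there is one. For such a group and a field~$\F$, we write $\Gamma\in\sfH_n(\F)$, respectively $\Gamma\in\sfT_n$, if
\[
\frac{\dim_\F H_j(\Lambda_i;\F)}{[\Gamma:\Lambda_i]}\to 0,
\qquad\text{respectively}\qquad
\frac{\log\lvert\tors H_j(\Lambda_i;\Z)\rvert}{[\Gamma:\Lambda_i]}\to 0,
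\]
for all $j\le n$ along all residual chains.

Following Ab\'ert--Bergeron--Fr\k{a}czyk--Gaboriau~\cite{ABFG}, such vanishing is proved by replacing the chain complexes of the~$\Lambda_i$ with smaller ones while controlling norms. In~\cite{LLMSU} this leads to the \emph{algebraic cheap rebuilding property}~$\CR_n$ and its weak version~$\CWR_n$. Dimension shifting also gives the combination theorem for these classes, but one estimate in top degree requires care. We write~$\CWR_n^-$ for the class obtained by omitting this estimate, and~$\CR_n^+$ for the class obtained by adding a finiteness condition (Definition~\ref{defn:CR}). One has $\CR_{n+1}\subset\CR_n^+\subset\CR_n$.

\begin{thm}[Theorem~\ref{thm:CWR} and Lemma~\ref{lem:homology}]
\label{thm:CWR intro}
Let $\Gamma$ be residually finite and let $\Omega$ be an $(n-1)$-acyclic $\Gamma$-CW-complex with cocompact $n$-skeleton and with vertex stabilisers in~$\CWR_n$.
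\begin{enumerate}
\item If the stabilisers of $j$-cells lie in~$\CR_{n-j}$ for $1\le j\le n$, then $\Gamma\in\CWR_n^-$. In particular, $\Gamma\in\sfT_{n-1}\cap\sfH_n(\F)$ for every field~$\F$;
\item If they lie in~$\CR^+_{n-j}$, then $\Gamma\in\CWR_n$.
\end{enumerate}
\end{thm}

Part~(i) has the hypotheses and the homological conclusion of~\cite[Theorem~1.4]{LLMSU}. That theorem also asserts $\Gamma\in\CWR_n$ in case~(i). We do not prove this assertion and do not know whether it holds. The argument given there uses the norm of a map whose domain need not be finitely generated, and Example~\ref{ex:counter} shows that the parallel assertion for~$\CR_n$ fails. The axiomatic Theorem~\ref{thm:boot intro} is not affected by this issue.

\medskip
\noindent
\textbf{Amenable stabilisers.}
For amenable stabilisers, a direct construction avoids the difficulty in top degree.

\begin{thm}[Theorem~\ref{thm:amenable}]
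\label{thm:amenable intro}
Let $\Gamma$ be a residually finite group of type~$\FP_n$. If there is an $(n-1)$-acyclic $\Gamma$-CW-complex all of whose cell stabilisers are infinite and amenable, then $\Gamma\in\CWR_n$.
\end{thm}

This contains the result on graphs of amenable groups in~\cite[Corollary~5.25]{LLMSU}, and the edge groups no longer have to be elementary amenable (Corollary~\ref{cor:graph}). The proof uses neither Weiss's theorem on F\o lner transversals nor the structure theory of elementary amenable groups. It is closest to the collapse of F\o lner sets in~\cite{KKN} and~\cite[Section~5.3]{LLMSU}, and to the Rokhlin chain maps of L\"oh--Moraschini--Sauer~\cite{LMS}.

\tableofcontents

\section{Preliminaries on chain complexes}

We include~$0$ in~$\N$, and all chain complexes are concentrated in degrees~$\ge0$. The \emph{mapping cone} of a chain map $f\colon X\to Y$ is given by
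\[
\Cone(f)_j=X_{j-1}\oplus Y_j,
\qquad
\partial=\begin{pmatrix}-\partial&0\\ f&\partial\end{pmatrix},
\]
and the \emph{suspension} of~$X$ is $\Sigma X=\Cone(X\to0)$. We use two textbook facts~\cite[Sections~I.0 and~I.7]{Brown82}. The first is the long exact sequence
\begin{equation}
\label{eqn:les}
\cdots\to H_j(X)\xrightarrow{f_*}H_j(Y)\to H_j(\Cone(f))\to H_{j-1}(X)\to\cdots.
\end{equation}
The second is the \emph{Fundamental Lemma}: if $P\to M$ is an augmented complex of projective modules and $Y\to M'$ is a resolution, then every map $M\to M'$ lifts to a chain map $P\to Y$, uniquely up to homotopy. For the existence of a lift in degrees~$\le n$, it suffices that $Y_n\to\cdots\to Y_0\to M'\to0$ is exact.

\begin{lem}
\label{lem:resolution}
Let $0\to K\to L\to M\to0$ be an exact sequence of modules, and let $P$ and~$Q$ be projective resolutions of $K$ and~$L$. Then the cone of some chain map $P\to Q$ is a projective resolution of~$M$.
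\end{lem}
\begin{proof}
Lift $K\to L$ to $f\colon P\to Q$. The complex $\Cone(f)$ consists of projective modules. By~\eqref{eqn:les}, its homology is $\coker(K\to L)\cong M$ in degree~$0$, is $\ker(K\to L)=0$ in degree~$1$, and vanishes in higher degrees.
\end{proof}

\section{Bootstrapping}

In this section we prove Theorem~\ref{thm:boot intro}. Fix a ring~$R$ and a class of groups that is closed under isomorphisms and subgroups. All groups are taken from this class.

\subsection{Bootstrappable properties}

\begin{defn}
\label{defn:boot}
For each group~$\Gamma$ and each $m\ge-1$, let $\sfB_m^\Gamma$ be a class of $R\Gamma$-chain complexes, closed under isomorphisms. This family is \emph{bootstrappable} if, for all $m\in\N$:
\begin{description}
\item[\textup{(B-deg)}] every free $R\Gamma$-chain complex lies in~$\sfB^\Gamma_{-1}$;
\item[\textup{(B-susp)}] $X\in\sfB_m^\Gamma$ is equivalent to $\Sigma X\in\sfB_{m+1}^\Gamma$;
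\item[\textup{(B-cone)}] the cone of every chain map from a complex in~$\sfB_{m-1}^\Gamma$ to a complex in~$\sfB_m^\Gamma$ lies in~$\sfB_m^\Gamma$;
\item[\textup{(B-ind)}] for $\Delta\le\Gamma$, the functor $\ind_\Delta^\Gamma=R\Gamma\otimes_{R\Delta}-$ takes $\sfB_m^\Delta$ into~$\sfB_m^\Gamma$.
\end{description}
An $R\Gamma$-module is \emph{of type~$\sfB_m$} if it has a projective resolution in~$\sfB_m^\Gamma$. We write $\Gamma\in\sfB_m$ if the trivial module~$R$ is of type~$\sfB_m$.
\end{defn}

These axioms are a part of those in~\cite[Definitions~3.1 and~3.4]{LLMSU}, and the associated classes of groups are the same. Thus every bootstrappable property of groups in the sense of that paper is covered. For instance, the complexes that are finitely generated in degrees~$\le m$ evidently satisfy the axioms, and they define type~$\FP_m$.

\subsection{Dimension shifting and the Bootstrapping Theorem}
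Let $\sfB_*$ be bootstrappable.

\begin{lem}[Dimension shifting]
\label{lem:shift}
Let $n\ge-1$ and let
\[
C_n\to\cdots\to C_0\to M\to0
\]
be an exact sequence of $R\Gamma$-modules in which each~$C_j$ is of type~$\sfB_{n-j}$. (For $n=-1$ this is no condition on~$M$.) Then $M$ is of type~$\sfB_n$.
\end{lem}
\begin{proof}
For $n=-1$, apply (B-deg) to a free resolution of~$M$. Let $n\ge0$ and put $K=\ker(C_0\to M)$. By induction, the sequence $C_n\to\cdots\to C_1\to K\to0$ shows that $K$ is of type~$\sfB_{n-1}$. Now apply Lemma~\ref{lem:resolution} to $0\to K\to C_0\to M\to0$ and use (B-cone).
\end{proof}

In a $\Gamma$-CW-complex, a group element that preserves a cell fixes it pointwise. A space is \emph{$(n-1)$-acyclic over~$R$} if it is non-empty and its reduced $R$-homology vanishes in degrees~$\le n-1$.

\begin{thm}[Bootstrapping for groups]
\label{thm:boot}
Let $n\in\N$ and let $\Omega$ be a $\Gamma$-CW-complex that is $(n-1)$-acyclic over~$R$ and has cocompact $n$-skeleton. If the stabilisers of $j$-cells lie in~$\sfB_{n-j}$ for all $j\le n$, then $\Gamma\in\sfB_n$.
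\end{thm}
\begin{proof}
The cellular chain modules form an exact sequence $C_n\to\cdots\to C_0\to R\to0$, and $C_j$ is a finite direct sum of modules $\ind_{\Gamma_\sigma}^\Gamma R$, where $\Gamma_\sigma$ is the stabiliser of a $j$-cell~$\sigma$. Induction is exact and preserves projectives, so each summand is of type~$\sfB_{n-j}$ by (B-ind). For $m\in\N$, the class~$\sfB_m^\Gamma$ is closed under direct sums by (B-susp) and (B-cone), because
\[
\Sigma(P\oplus Q)\cong\Cone(0\colon P\to\Sigma Q).
\]
It also contains the empty sum $0=\Cone(0\to0)$, by induction from (B-deg). Hence $C_j$ is of type~$\sfB_{n-j}$, and Lemma~\ref{lem:shift} shows that $R$ is of type~$\sfB_n$.
\end{proof}

Only the chain complex of~$\Omega$ was used, so this also proves the algebraic form of the theorem~\cite[Theorem~3.6]{LLMSU}.

\section{The algebraic cheap rebuilding property}

We turn to Theorems~\ref{thm:CWR intro} and~\ref{thm:amenable intro}. From now on, $R=\Z$ and groups are residually finite.

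\subsection{Quantitative homotopy retracts}

Based free modules over~$\Z$ or~$\Z\Gamma$ carry the $\ell^1$-norm. The operator norm of a map is the supremum of the norms of the images of the basis elements. In particular, a $\Z\Gamma$-map with finitely generated domain has finite norm, and passing to the coinvariants $X_\Lambda=\Z\otimes_{\Z\Lambda}X$ of a subgroup~$\Lambda$ does not increase norms. We use the same letter for a map and for the induced map on coinvariants.

A \emph{homotopy retract} $(X,X',\xi,\xi',\Xi)$ is given by chain maps $\xi\colon X\to X'$ and $\xi'\colon X'\to X$ and a homotopy~$\Xi$ with $\id-\xi'\xi=\partial\Xi+\Xi\partial$.

\begin{defn}
\label{defn:CR}
Let $X$ be a based free $\Z\Gamma$-chain complex that is finitely generated in degrees~$\le n$. A \emph{cheap $n$-domination} of~$X$ assigns to each $T\ge1$, each residual chain~$\Lambda_*$, and each $i\ge i_0(T,\Lambda_*)$ a homotopy retract $(X_{\Lambda_i},X',\xi,\xi',\Xi)$ of based free $\Z$-chain complexes with
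\[
\rk X'_j\le\kappa T^{-1}\rk (X_{\Lambda_i})_j\qquad\text{for all }j\le n,
\]
where $\kappa$ is independent of $(T,\Lambda_*,i)$. A family of maps indexed by these triples is \emph{tame} if its norms are at most $\exp(\kappa')T^{\kappa'}$ for some constant~$\kappa'$. We define the following classes by asking for a basis and a cheap $n$-domination with additional properties:
\begin{itemize}
\item $\CR_n$: the maps $\partial^{X'}_j,\xi_j,\xi'_j,\Xi_j$ are tame for $j\le n$;
\item $\CWR_n$: the maps $\partial^{X'}_j,\xi_j$ are tame for $j\le n$;
\item $\CR_n^-$ and $\CWR_n^-$: as above, but with no condition on $\xi_n$ and~$\Xi_n$;
\item $\CR_n^+$: as for~$\CR_n$, and $\Xi_n$ takes values in~$W_{\Lambda_i}$, where $W\subset X_{n+1}$ is spanned over~$\Z\Gamma$ by a fixed finite set of basis elements.
\end{itemize}
We put $\CWR_n^+=\CWR_n$. The notation extends to modules and groups as in Definition~\ref{defn:boot}.
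\end{defn}

The first two classes are those of~\cite[Definition~5.9]{LLMSU}. The condition involving~$W$ is automatic when $X_{n+1}$ is finitely generated, so
\[
\CR_{n+1}\subset\CR_n^+\subset\CR_n\subset\CR_n^-.
\]
The next lemma is a variant of~\cite[Lemma~5.13]{LLMSU}; the underlying bound on torsion is attributed to Gabber (see~\cite{ABFG}).

\begin{lem}
\label{lem:homology}
Let $X$ be a free $\Z\Gamma$-resolution of~$\Z$.
\begin{enumerate}
\item If $X\in\CWR_n^-$, then $\Gamma\in\sfT_{n-1}\cap\sfH_n(\F)$ for every field~$\F$;
\item If $X\in\CWR_n$ and $X_{n+1}$ is finitely generated, then $\Gamma\in\sfT_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j\le n$ and $N=[\Gamma:\Lambda_i]$. Since $\xi$ is injective on homology with any coefficients, $\dim_\F H_j(\Lambda_i;\F)\le\rk X'_j=O(N/T)$.

Suppose that $\xi_j$ is tame and $X_{j+1}$ is finitely generated, so that $\mu=\xi_j\partial_{j+1}$ is tame. Then $\xi_j$ embeds $H_j(\Lambda_i;\Z)$ into~$\coker\mu$: if a cycle~$z$ satisfies $\xi z=\xi\partial y$, then $\xi$ kills the cycle $z-\partial y$, which is therefore a boundary. The order of the torsion of~$\coker\mu$ is the greatest common divisor of the minors of~$\mu$ of size $r=\rk\mu\le\rk X'_j$. These have absolute value at most~$\|\mu\|^r$. Hence
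\[
\log\lvert\tors H_j(\Lambda_i;\Z)\rvert=O\bigl(N(1+\log T)/T\bigr).
\]
Divide both estimates by~$N$, let $i\to\infty$, and then let $T\to\infty$.
\end{proof}

The following formulas are taken from~\cite[Proposition~5.6]{LLMSU}, where they are derived from homotopy commutative cubes. They can be checked by multiplying matrices.

\begin{lem}
\label{lem:matrices}
Let $(X,X',\xi,\xi',\Xi)$ and $(Y,Y',\upsilon,\upsilon',\Upsilon)$ be homotopy retracts and let $f\colon X\to Y$ be a chain map. Then $(\Cone(f),\Cone(\upsilon f\xi'),\zeta,\zeta',\Psi)$ is a homotopy retract, where
\[
\zeta=\begin{pmatrix}\xi&0\\ \upsilon f\Xi&\upsilon\end{pmatrix},\qquad
\zeta'=\begin{pmatrix}\xi'&0\\ -\Upsilon f\xi'&\upsilon'\end{pmatrix},\qquad
\Psi=\begin{pmatrix}-\Xi&0\\ \Upsilon f\Xi&\Upsilon\end{pmatrix}.
\]
\end{lem}
\begin{proof}
The matrices $\partial\zeta-\zeta\partial$, $\partial\zeta'-\zeta'\partial$, and $\partial\Psi+\Psi\partial+\zeta'\zeta-\id$ are lower triangular with zero diagonal. Their lower left entries are, respectively,
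\begin{gather*}
\upsilon f(\xi'\xi+\partial\Xi+\Xi\partial-\id)=0,\\
(\id-\partial\Upsilon-\Upsilon\partial-\upsilon'\upsilon)f\xi'=0,\\
(\partial\Upsilon+\upsilon'\upsilon-\id)f\Xi+\Upsilon f(\id-\Xi\partial-\xi'\xi)
=-\Upsilon\partial f\Xi+\Upsilon f\partial\Xi=0.\qedhere
\end{gather*}
\end{proof}

\subsection{Bootstrapping for rebuildings}
Fix a sign $s\in\{+,-\}$.

\begin{prop}
\label{prop:CR}
The family~$\CR^s_*$ is bootstrappable. For $n\in\N$, the class~$\CWR^s_n$ is preserved by induction and finite direct sums, and it contains the cone of every chain map from a complex in~$\CR^s_{n-1}$ to a complex in~$\CWR^s_n$.
\end{prop}
\begin{proof}
Axioms (B-deg) and (B-susp) are immediate. Direct sums of homotopy retracts preserve the bounds on ranks and norms, whatever the number of summands. This also gives (B-ind). Indeed, by normality the right $\Delta$-set $\Lambda_i\backslash\Gamma$ is a disjoint union of copies of $(\Lambda_i\cap\Delta)\backslash\Delta$, so $(\ind_\Delta^\Gamma X)_{\Lambda_i}$ is a based direct sum of copies of~$X_{\Lambda_i\cap\Delta}$, naturally in~$X$.

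Let $f\colon X\to Y$ be a chain map with $X\in\CR^s_{n-1}$ and $Y\in\CR^s_n$. Apply Lemma~\ref{lem:matrices} to the coinvariants. The rank bounds and the tameness of the diagonal entries are inherited. In degree~$j$, the remaining entries of the new differential and of $\zeta'$, $\zeta$, $\Psi$ are
\[
\upsilon_{j-1}f_{j-1}\xi'_{j-1},\qquad
-\Upsilon_{j-1}f_{j-1}\xi'_{j-1},\qquad
\upsilon_jf_j\Xi_{j-1},\qquad
\Upsilon_jf_j\Xi_{j-1}.
\]
The maps $f_0,\dots,f_{n-1}$ have finitely generated domains. So the first two entries are tame for $j\le n$ and the last two are tame for $j\le n-1$. This settles the case $s=-$.

Let $s=+$, with witnesses $W\subset X_n$ and $W'\subset Y_{n+1}$. Since $f_n|_W$ has finite norm, the last two entries are tame for $j=n$ as well, and $\Psi_n$ takes values in $(W\oplus W')_{\Lambda_i}$.

Finally, neither the new differential nor~$\zeta$ involves $\upsilon'$ or~$\Upsilon$. This gives the assertion for $Y\in\CWR_n^s$.
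\end{proof}

\begin{thm}
\label{thm:CWR}
Let $n\in\N$ and let $\Omega$ be an $(n-1)$-acyclic $\Gamma$-CW-complex with cocompact $n$-skeleton. Suppose that the vertex stabilisers lie in~$\CWR^s_n$ and that the stabilisers of $j$-cells lie in~$\CR^s_{n-j}$ for $1\le j\le n$. Then $\Gamma\in\CWR^s_n$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:CR}, the cellular chain module~$C_0$ is of type~$\CWR_n^s$, and $C_j$ is of type~$\CR^s_{n-j}$ for $1\le j\le n$. By Lemma~\ref{lem:shift}, the kernel~$K$ of $C_0\to\Z$ is of type~$\CR^s_{n-1}$. Apply Lemma~\ref{lem:resolution} and Proposition~\ref{prop:CR} to $0\to K\to C_0\to\Z\to0$.
\end{proof}

Without the submodule~$W$, the estimate for $f_n\Xi_{n-1}$ would require $\|f_n\|<\infty$. This norm enters the constant in~\cite[Proposition~5.6]{LLMSU}, but it can be infinite when $X$ is only known to lie in~$\CR_{n-1}$. The following example shows that~\cite[Proposition~5.14~(i)]{LLMSU} does need an adjustment. It is not used later.

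\begin{ex}[The unmodified sequence~$\CR_*$ is not bootstrappable]
\label{ex:counter}
Let $L=\Z/2\wr\Z$ and $A=L\times\Z$. Let $\Delta\le L$ be generated by the lamps at the positions in $J=\{0\}\cup\{k!\mid k\in\N\}$, and put
\[
\Gamma=\langle A,t\mid [t,\Delta]=1\rangle.
\]
The set~$J$ is closed in the profinite topology of~$\Z$, because $k!\to0$. So each element of $A\smallsetminus\Delta$ stays outside the image~$\bar\Delta$ of~$\Delta$ in $\bar A=(\Z/2\wr\Z/m)\times\Z/m$ for all sufficiently divisible~$m$. By Britton's Lemma, the virtually free groups $\langle\bar A,t\mid[t,\bar\Delta]=1\rangle$ separate the elements of~$\Gamma$. Thus $\Gamma$ is residually finite.

The group~$\Z$ lies in every~$\CR_m$, and the infinite group~$\Delta$ lies in~$\CR_0$~\cite[Example~5.12 and Lemma~5.10]{LLMSU}. Theorem~\ref{thm:boot} for~$\CR^+_*$, applied to a Cayley graph of~$L$, gives $A\in\CR_1$. If $\CR_*$ were bootstrappable, the Bass--Serre tree would therefore give a resolution $X\in\CR_1$ of~$\Z$ over~$\Z\Gamma$. We show that there is none.

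Let $Y$ be the chain complex of the Cayley graph of~$\Gamma$ with respect to~$t$ and a finite generating set of~$A$. Choose augmentation-preserving $\Z\Gamma$-chain maps $u\colon Y\to X$ and $v\colon X\to Y$ in degrees~$\le1$, and a $\Z\Gamma$-map $w\colon Y_0\to Y_1$ with $\partial w=\id-vu$. Fix~$T$, let $\Lambda=\Lambda_i$ with $i$ large, and put $N=[\Gamma:\Lambda]$. The endomorphism
\[
\theta=\id-v\xi'\xi u-(w+v\Xi u)\partial
\]
of $(Y_\Lambda)_1$ has norm at most some $r$ that is polynomial in~$T$. It takes values in the group~$Z_1$ of $1$-cycles, and on~$Z_1$ the map $\id-\theta$ factors through~$X'_1$. Hence the cycles of norm~$\le r$ span a subgroup of corank at most $cN/T$ in~$Z_1$, for a constant~$c$.

Let $\Delta_r$ be generated by the elements of~$\Delta$ of word length~$\le r$ in~$\Gamma$. As $\Gamma$ retracts onto~$L$, these only involve lamps at positions~$O(r)$, so $|\Delta_r|=r^{o(1)}$. Define $\rho\colon(Y_\Lambda)_1\to\Z[\Lambda\backslash\Gamma/\Delta_r]$ by sending the $t$-edge starting at~$\Lambda g$ to~$\Lambda g\Delta_r$, and all other edges to~$0$. A cycle of norm~$\le r$ is a sum of loops of length~$\le r$, which lift to loops in the Cayley graph when $i$ is large. Such a lift traces a closed path in the Bass--Serre tree, so its $t$-edges cancel in pairs in~$\Z[\Gamma/\Delta]$. They lie within distance~$r$ of each other, so they already cancel in~$\Z[\Gamma/\Delta_r]$. Therefore $\rk\rho(Z_1)\le cN/T$.

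On the other hand, a combination of $t$-edges can be completed to a cycle by $A$-edges as soon as its boundary sums to zero on each of the $|\Lambda\backslash\Gamma/A|=o(N)$ components of the graph of $A$-edges. So $\rk\rho(Z_1)\ge N/|\Delta_r|-o(N)$. Letting $i\to\infty$ gives $T\le c\,|\Delta_r|=T^{o(1)}$, which is false for large~$T$.
\end{ex}

\subsection{Amenable stabilisers}

To prove Theorem~\ref{thm:amenable intro}, we cut the cosets of the stabilisers into finite pieces, which will serve as basis elements of a small free complex. The pieces are the fibres of the map~$\pi$ below. The device of selecting minima in a random order is borrowed from min-wise hashing~\cite{Broder}.

\begin{lem}
\label{lem:pieces}
Let $\Delta\le\Gamma$ be infinite and amenable, let $U\subset\Gamma$ be finite, and let $\varepsilon>0$. There is a finite set $F\subset\Delta$ such that every sufficiently deep member~$\Lambda$ of a residual chain, of index~$N$ say, admits a $\Lambda$-equivariant map $\pi\colon\Gamma\to\Gamma$ with these properties:
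\begin{enumerate}
\item $\pi(g)\in gF$ for all $g\in\Gamma$;
\item $\pi(\Gamma)$ consists of at most $\varepsilon N$ cosets of~$\Lambda$;
\item $\pi(gU)$ injects into~$\Gamma/\Delta$ for all~$g$ outside at most $\varepsilon N$ cosets of~$\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta=\varepsilon/(|U|+2)$. Choose a finite set $K\subset\Delta$ with $|K|\ge1/\delta$ that contains $1$ and $\Delta\cap U^{-1}U$. F\o lner's criterion gives a non-empty finite set $F\subset\Delta$ with $1-|F|/|KF|\le\delta/|K|$. Let $\Lambda$ be so deep that $K$ and~$KF$ inject into~$\Gamma/\Lambda$.

Order $\Gamma/\Lambda$ uniformly at random, and let $\pi(g)$ be the element of~$gF$ with least image. Call~$g$ \emph{stable} if $\pi(gk)=\pi(g)$ for all $k\in K$. This depends only on~$\Lambda g$, and it holds whenever the least element of~$gKF$ lies in every~$gkF$. So it fails with probability at most $|K|(1-|F|/|KF|)\le\delta$. Fix an order with at most $\delta N$ unstable cosets.

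For the map induced by~$\pi$ on~$\Gamma/\Lambda$, the fibre through a stable coset has at least~$|K|$ elements. The image thus has at most $N/|K|+\delta N\le\varepsilon N$ elements, which is~(ii). Outside at most $|U|\delta N\le\varepsilon N$ cosets~$\Lambda g$, all elements of~$gU$ are stable. For such~$g$, if $u,u'\in U$ and $\pi(gu)\Delta=\pi(gu')\Delta$, then $u^{-1}u'\in K$ and hence $\pi(gu)=\pi(gu')$. This is~(iii).
\end{proof}

A group of type~$\FP_n$ has a based free resolution~$P$ of~$\Z$ in which $P_0,\dots,P_n$ are finitely generated~\cite[Section~VIII.4]{Brown82}. By adding contractible summands, we can make these modules non-zero.

\begin{thm}
\label{thm:amenable}
Let $P$ be such a resolution for~$\Gamma$. Let $\Omega$ be an $(n-1)$-acyclic $\Gamma$-CW-complex whose cells of dimension~$\le n$ have infinite amenable stabilisers. Then $P\in\CWR_n$, with norm bounds that are independent of~$T$.
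\end{thm}
\begin{proof}
\textbf{Step~1: Lifts.}
Let $C$ be the cellular chain complex of~$\Omega$, with the cells oriented $\Gamma$-invariantly. The Fundamental Lemma gives an augmentation-preserving chain map $q\colon P\to C$ in degrees~$\le n$. This is the only use of acyclicity. Passing to a subcomplex that supports~$q$, we may assume that $\Omega$ has dimension~$\le n$ and finitely many orbits of cells, say~$m$.

Let $S_j$ represent the orbits of $j$-cells, put $B_j=\Gamma\times S_j$, and define $p\colon\Z[B_j]\to C_j$ by $p(g,\sigma)=g\sigma$. By freeness there are $\Z\Gamma$-maps
\[
\tilde q\colon P_j\to\Z[B_j],\qquad d\colon\Z[B_j]\to\Z[B_{j-1}]
\qquad\text{with}\qquad p\tilde q=q,\quad pd=\partial p.
\]
Let $E\subset P$ be a $\Z$-subcomplex in degrees~$\le n$ that is spanned by finitely many $\Z$-basis elements and contains the $\Z\Gamma$-bases of $P_0,\dots,P_n$.

\textbf{Step~2: A small complex.}
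Given $T\ge1$, put $\varepsilon=1/(2mT)$. For $j=n,\dots,0$ in turn, we choose a finite set $U_j\subset\Gamma$ and then, for each $\sigma\in S_j$, the set~$F_\sigma$ that Lemma~\ref{lem:pieces} provides for $(\Gamma_\sigma,U_j,\varepsilon)$. We take~$U_j$ so large that $\Z[U_j\times S_j]$ contains $\tilde q(E_j)$ and, if $j<n$, also $d(U_{j+1}F_\tau\times\{\tau\})$ for all $\tau\in S_{j+1}$.

Let $\Lambda$ be sufficiently deep in a residual chain, of index~$N$. The maps from Lemma~\ref{lem:pieces} combine to $\Lambda$-maps $\pi\colon B_j\to B_j$, which we extend linearly. They satisfy $p\pi=p$. For $g\in\Gamma$ put $Q^g_j=\Z[\pi(gU_j\times S_j)]$. By the choice of the~$U_j$,
\[
\pi\tilde q(gE)\subset Q^g\qquad\text{and}\qquad \pi d(Q^g)\subset Q^g.
\]
Call~$g$ \emph{good} if $p$ is injective on~$Q^g$. The good elements make up all but at most $m\varepsilon N$ cosets of~$\Lambda$. We have
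\[
p(\pi d)^2=\partial^2p=0
\qquad\text{and}\qquad
p(\pi d\,\pi\tilde q-\pi\tilde q\,\partial)=\partial q-q\partial=0.
\]
So for good~$g$, the map $\pi d$ is a differential on~$Q^g$, and $\pi\tilde q\colon gE\to Q^g$ is a chain map. Taking sums of submodules, we obtain a $\Z\Lambda$-chain map
\[
\pi\tilde q\colon A\to Q,\qquad\text{where}\qquad
A=\sum_{g\text{ good}}gE\subset P,\qquad Q=\sum_{g\text{ good}}Q^g.
\]
Both $A$ and~$Q$ are spanned by $\Lambda$-invariant sets of $\Z$-basis elements.

\textbf{Step~3: The retract.}
Let $D$ be the pushout of $Q\leftarrow A\to P$ and let $\xi\colon P\to D$ be the canonical map. Then $D$ is free over~$\Z\Lambda$, on the basis of~$Q$ together with the basis elements of~$P$ outside~$A$. For $j\le n$, this gives
\begin{gather*}
\rk_{\Z\Lambda}D_j\le m\varepsilon N+m\varepsilon N\rk_{\Z\Gamma}P_j\le T^{-1}\rk_{\Z\Lambda}P_j,\\
\|\xi_j\|\le\max\{1,\|\tilde q_j\|\},\qquad
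\|\partial^D_j\|\le\max\{\|d_j\|,\ \|\xi_{j-1}\|\cdot\|\partial_j^P\|\}.
\end{gather*}
The norm bounds only depend on Step~1. The augmentations $Q_0\to C_0\to\Z$ and $P_0\to\Z$ agree on~$A_0$, so $D$ is augmented and $\xi$ preserves augmentations.

As in~\cite{CEP}, the retraction is now automatic. Since $P$ is a free $\Z\Lambda$-resolution of~$\Z$, the Fundamental Lemma gives an augmentation-preserving chain map $\xi'\colon D\to P$ and a homotopy $\id\simeq\xi'\xi$. Taking $\Lambda$-coinvariants yields the required homotopy retract.
\end{proof}

\begin{cor}
\label{cor:graph}
Let $n\in\N$ and suppose that a residually finite group~$\Gamma$ splits as a finite graph of infinite amenable groups, with vertex groups of type~$\FP_n$ and edge groups of type~$\FP_{n-1}$. Then $\Gamma\in\CWR_n$, and so $\Gamma\in\sfT_{n-1}\cap\sfH_n(\F)$ for every field~$\F$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:boot}, applied to the Bass--Serre tree, shows that $\Gamma$ is of type~$\FP_n$. Apply Theorem~\ref{thm:amenable} to the same tree and use Lemma~\ref{lem:homology}.
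\end{proof}

\end{document}
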